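\documentclass[a4paper,10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\newcommand{\bH}{\mathbb H}
\newcommand{\bX}{\mathbb X}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\dl}{\mathrm d}
\newcommand{\eps}{\varepsilon}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[Sharp weak rates for SPDE with multiplicative L\'evy noise]{Sharp weak convergence rates for semilinear SPDE with multiplicative L\'evy noise}
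\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the weak error of space-time discretizations of semilinear parabolic equations driven by multiplicative square-integrable L\'evy noise. For noise of regularity $\beta\in(0,1)$ and a class of path-dependent test functions we prove the optimal bound $C(h^{2\beta}+k^\beta)$, with no loss in the exponents. For $\beta=1$ it holds up to a squared logarithm. This contains and sharpens a theorem of Andersson and Lindner on additive noise, and it gives the rate $h+k^{1/2}$ for the heat equation on an interval with multiplicative L\'evy white noise. We also show that for multiplicative noise, nonlinear drift and a quadratic test function the weak order can drop to the strong order.
\end{abstract}

\maketitle

\section{Introduction}

When a stochastic partial differential equation (SPDE) is simulated to compute expected values, the bias is the weak error of the scheme. For parabolic equations its order is expected to be twice that of the strong error. For Gaussian noise this has been confirmed in many situations, typically up to an arbitrarily small loss in the exponent; see, e.g., \cite{AKL,ALa,BD,CJK,Deb,HJK}. For noise with jumps, linear equations were studied in \cite{BS,KLS,LS}. Andersson and Lindner \cite[Theorem~4.5]{AL} treated semilinear equations with additive, square-integrable, pure jump noise of regularity $\beta\in(0,1]$, and obtained the weak rate $h^{2\gamma}+k^\gamma$ for every $\gamma<\beta$. In this article we reach the endpoint $\gamma=\beta$ and allow multiplicative noise, still assuming only two moments.

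The equations under study have the form
\begin{equation}\label{eq:spde}
\dl X(t)+AX(t)\,\dl t=F(X(t))\,\dl t+\int_ZG(X(t))(z)\,M(\dl t,\dl z),\quad X(0)=X_0,
\end{equation}
where $t\in[0,T]$, $X$ is a predictable process in a Hilbert space $H$, and $A$ is self-adjoint and positive definite. The random measure $M$ may have both a Gaussian and a compensated Poisson part. The guiding example is
\begin{equation}\label{eq:heat}
\partial_tu-\partial_\xi^2u=b(u)+g(u)\dot M\quad\text{on }[0,T]\times(0,1),\qquad u(t,0)=u(t,1)=0,
\end{equation}
with a centered square-integrable L\'evy space-time white noise $\dot M$. Here $\beta=\frac12$.

Let $\tilde X_{h,k}$ be the approximation by finite elements of mesh size $h$ and the linearly implicit Euler method with step $k$. Let $\mu$ be a finite Borel measure on $[0,T]$, and let $f\colon L^2(\mu;H)\to\R$ have a Lipschitz continuous gradient. Our main result, Theorem~\ref{thm:main}, is the estimate
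\begin{equation}\label{eq:main}
\big|\E[f(\tilde X_{h,k})-f(X)]\big|\le C
\begin{cases}
h^{2\beta}+k^\beta,&\beta\in(0,1),\\
(h^2+k)\log^2\!\big(e+\frac1{h^2+k}\big),&\beta=1.
\end{cases}
\end{equation}
It holds for all such $f$ if the noise is additive or the drift is affine. For multiplicative noise together with a nonlinear drift, $f$ must also be Lipschitz continuous; the precise alternatives are listed in Assumption~\ref{as:f}. Proposition~\ref{prop:sharp} shows that \eqref{eq:main} is optimal for $\beta<1$. Proposition~\ref{prop:counter} shows that the additional condition on $f$ cannot be dropped.

The closest result on multiplicative jump noise is due to Chen, Hong, Lei and Wang \cite{CHLW}. For the spectral Galerkin exponential Euler scheme and functions of $X(T)$, they obtain all orders below one in $h^2$ and $k$. They assume trace class Wiener noise, jumps of finite variation with all exponential moments, three derivatives of the coefficients and the test function, and a CFL condition. None of these is needed for \eqref{eq:main}. For \eqref{eq:heat} with Gaussian noise, all temporal orders below $\frac12$ were obtained for functions of $X(T)$ in \cite{BD,HJK}. In that case \eqref{eq:main} gives the order $\frac12$ itself, the finite element error, and path dependence. Earlier estimates for path-dependent functionals \cite{AKoL,AL,BHS} concern additive noise. Some features of these works are not covered here: the sublinearly growing Wiener coefficients and rougher initial values of \cite{CHLW}, the Burgers-type drift of \cite{BD}, and the functionals on $C([0,T];H)$ of \cite{BHS}. We also do not treat nonlinear Nemytskii noise coefficients in two or more space dimensions, and we do not know the optimal power of the logarithm.

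The proof is a duality argument in the spirit of \cite{CKL,AKL,AL}, but it uses no Malliavin calculus. As in \cite{BHS}, we regard $\tilde X_{h,k}$ as the solution of the equation perturbed by a defect $\rho$, and expand to first order in $\rho$. The first order term pairs $\rho$ with an adjoint process $\Lambda$. Since $\rho(t)$ is produced mainly by the noise just before time $t$, we must show that $\Lambda(t)$ depends little on that noise. For multiplicative noise $\Lambda$ already involves second derivatives of the value function, so differentiating it would require more smoothness and more moments than we have. Instead, we insert one extra noise increment and move it in time. Lipschitz estimates control the effect of this move, and a Hardy-type inequality turns that control into the required bound (Proposition~\ref{prop:decor}). This is the main new step. It is related in spirit to Zhang's $L^2$-regularity theorem for backward equations \cite{Zha}. We also borrow the use of an auxiliary time grid from \cite{BD}, the Markovian lift of a Volterra equation from \cite{VZ}, and resampling from \cite{ES}.

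Section~\ref{sec:prel} introduces the spaces and the noise. Section~\ref{sec:reg} states the assumptions and establishes the regularity of the adjoint process. Section~\ref{sec:weak} contains the scheme, the main result, its proof and the lower bounds.

\section{Preliminaries}\label{sec:prel}

\subsection{Notation and smoothness spaces}
Let $(H,\|\cdot\|,\langle\cdot,\cdot\rangle)$ be a separable real Hilbert space, and let $A$ be a self-adjoint, positive definite operator in $H$ with compact inverse. We write $S(t)=e^{-tA}$ and denote by $\dot H^\theta$, $\theta\in\R$, the usual scale with norms $\|v\|_{\dot H^\theta}=\|A^{\theta/2}v\|$. Fix $T>0$ and $\beta\in(0,1]$, and put
\[
r:=1-\beta,\qquad U:=\Big\{v\in\dot H^{-2}:\|v\|_U:=\sup_{t>0}t^{r/2}\|S(t)v\|<\infty\Big\}.
\]
We have continuous embeddings $\dot H^{\beta-1}\subset U\subset\dot H^{-\theta}$ for all $\theta>r$. The first is the smoothing property of $S$. The second follows from $\|v\|_{\dot H^{-\theta}}^2=c_\theta\int_0^\infty t^{\theta-1}\|S(t)v\|^2\dl t$ and the exponential decay of $S$. Measurability and integration of $U$-valued maps are understood in $\dot H^{-1}$. From $\|A^\theta S(t)v\|\le C_\theta t^{-\theta-r/2}\|v\|_U$, $\theta\ge0$, we obtain for $t,\tau>0$
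\begin{align}
\|(S(t+\tau)-S(t))v\|&\le Ct^{-r/2}\min(1,\tau/t)\|v\|_U,\label{eq:S1}\\
\|v-S(\tau)v\|_{\dot H^{-1}}&\le C\tau^{(1-r)/2}\|v\|_U.\label{eq:S2}
\end{align}
We set $\omega(\tau):=1$ if $\beta<1$ and $\omega(\tau):=\log(e+1/\tau)$ if $\beta=1$.

The following familiar observation converts Taylor estimates into Lipschitz estimates for derivatives.

\begin{lemma}\label{lem:three}
Let $J$ be a real function on a vector space with seminorm $|\cdot|$. Let $V_1\subset V_0$ be subspaces, $d\in V_0$, and $\ell_0,\ell_1$ linear functionals. Suppose that $|J(x+y)-J(x)-\ell_0y|\le L|y|^2$ for $y\in V_0$ and $|J(x+d+y)-J(x+d)-\ell_1y|\le L|y|^2$ for $y\in V_1$. Then $|(\ell_1-\ell_0)y|\le6L|d||y|$ for $y\in V_1$.
\end{lemma}

\begin{proof}
Use the first bound for $d$ and $d+y$ and the second for $y$. This gives $|(\ell_1-\ell_0)y|\le3L(|d|^2+|y|^2)$. Replace $y$ by $ty$, divide by $t$, and take the infimum over $t>0$.
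\end{proof}

\subsection{L\'evy noise}\label{subsec:noise}

\begin{assumption}[Noise]\label{as:noise}
$(Z,\nu)$ is a $\sigma$-finite measure space with countably generated $\sigma$-algebra. For measurable $B\subset[0,T]\times Z$ of finite $\dl t\otimes\nu$-measure, $M(B)$ is a centered real random variable with variance $(\dl t\otimes\nu)(B)$. The map $M$ is almost surely additive, its values on disjoint sets are independent, and its law is invariant under time shifts.
\end{assumption}

Examples are compensated Poisson random measures, Gaussian white noises, and independent combinations of both. A cylindrical Wiener process corresponds to $Z=\N$ with counting measure. We use the filtration generated by $M$. Hilbert space-valued predictable integrands $\Phi$ are integrated in the usual way, cf.~\cite{Wal}, and $\E\|\iint\Phi\,\dl M\|^2=\E\iint\|\Phi\|^2\,\dl\nu\,\dl t$. We write $\cG$ for the space of measurable $g\colon Z\to U$ with $\|g\|_\cG^2:=\int_Z\|g\|_U^2\,\dl\nu<\infty$.

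For $\eta\in(0,\min(1,T)]$ let $s_i:=i\eta$ and $N:=\lfloor T/\eta\rfloor$, and set
\[
M_j(g):=\int_{s_j}^{s_{j+1}}\!\!\int_Zg(z)\,M(\dl s,\dl z),\qquad0\le j<N.
\]
If $(\phi_n)$ is an orthonormal basis of $L^2(\nu)$, the sequences $\zeta_j:=(M_j(\phi_n))_n$ are independent and identically distributed. For $g=\sum_ng_n\phi_n\in L^2(\nu;\dot H^{-1})$ we have $M_j(g)=\sum_ng_n\zeta_{j,n}$. Summing along a subsequence chosen measurably in $g$, we realize $M_j(g)$ as a jointly measurable function of $(\zeta_j,g)$ that does not depend on $j$. We may therefore substitute random $g$ independent of $\zeta_j$.

\begin{lemma}[Covariance inequality]\label{lem:cov}
Let $V$ be a separable Hilbert space, let $\Phi\colon V\to V$ be Lipschitz continuous with constant $L$, and let $g,\tilde g\in L^2(\nu;V)$. Then
\[
\big|\E\langle\Phi(M_j(g)),M_j(\tilde g)\rangle_V\big|\le L\eta\int_Z\|g\|_V\|\tilde g\|_V\,\dl\nu.
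\]
\end{lemma}

\begin{proof}
Both sides are continuous in $g,\tilde g$. We may thus assume that $g=\sum_ag_a1_{Z_a}$ and $\tilde g=\sum_a\tilde g_a1_{Z_a}$ with finitely many disjoint sets $Z_a$ of finite measure. The variables $\xi_a=M_j(1_{Z_a})$ are independent and centered. Hence the expectation equals
\[
\sum_a\E\Big\langle\Phi\Big(\sum_bg_b\xi_b\Big)-\Phi\Big(\sum_{b\ne a}g_b\xi_b\Big),\tilde g_a\xi_a\Big\rangle_V,
\]
and the $a$-th term has modulus at most $L\|g_a\|_V\|\tilde g_a\|_V\,\eta\,\nu(Z_a)$.
\end{proof}

\section{Regularity of the adjoint process for a class of semilinear SPDE}\label{sec:reg}

\subsection{Assumptions on the equation and the test function}
The assumptions of this subsection and Assumption~\ref{as:noise} are in force from now on. The constant $K\ge1$ is fixed.

\begin{assumption}[Coefficients]\label{as:spde}
We have $\|X_0\|_{\dot H^{2\beta}}+\|F(0)\|_U+\|G(0)\|_\cG\le K$, where $X_0$ is deterministic and $F\colon H\to U$, $G\colon H\to\cG$ are $K$-Lipschitz. Moreover:
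\begin{itemize}
\item[(i)] For some $\delta\in[0,2)$, $F$ is Fr\'echet differentiable as a map into $\dot H^{-\delta}$, and $F'\colon H\to\cL(H,\dot H^{-\delta})$ is $K$-Lipschitz.
\item[(ii)] There are $\vartheta\in(r,1)$ and linear maps $G'(x)\colon H\to\cG$ of norm at most $K$ such that, for all $x,y\in H$,
\[
\int_Z\|G(x)\|_{\dot H^{-\vartheta}}\,\|G(x+y)-G(x)-G'(x)y\|_{\dot H^{-\vartheta}}\,\dl\nu\le K\|y\|^2.
\]
\end{itemize}
\end{assumption}

Applying $S(t)$ to difference quotients shows that $\|F'(x)y\|_U\le K\|y\|$. Condition (ii) holds, for instance, if $G$ is affine, or if $G$ is bounded and has a Lipschitz derivative. Since $r<1$, the usual contraction argument gives a unique mean-square continuous predictable mild solution,
\[
X(t)=S(t)X_0+\int_0^tS(t-s)F(X(s))\,\dl s+\int_0^t\!\!\int_ZS(t-s)G(X(s))(z)\,M(\dl s,\dl z).
\]

\begin{assumption}[Test function]\label{as:f}
$\mu$ is a Borel measure on $[0,T]$ of mass at most $K$. The function $f\colon L^2(\mu;H)\to\R$ is Fr\'echet differentiable, its gradient is $K$-Lipschitz, and $\|\nabla f(0)\|_{L^2(\mu;H)}\le K$. At least one of the following holds:
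\begin{itemize}
\item[(A)] $G$ is constant;
\item[(B)] $F$ is affine;
\item[(C)] $\sup_x\|G(x)\|_\cG\le K$, and $f$ is $K$-Lipschitz for the norm of $L^1(\mu;H)$;
\item[(D)] $\delta<1$, and $f$ is $K$-Lipschitz for the norm of $L^2(\mu;H)$.
\end{itemize}
\end{assumption}

Unless stated otherwise, constants $c,C$ depend only on $K,T,\beta,\delta,\vartheta$ and the smallest eigenvalue of $A$.

\begin{example}\label{ex:AL}
The setting of \cite{AL} falls under (A). Take $Z=\dot H^{\beta-1}$, the L\'evy measure $\nu$, the compensated jump measure $M$, and $G(x)(z)=z$. The test functions there are $\varphi(\int x\,\dl\mu^1,\dots,\int x\,\dl\mu^n)$ with finite measures $\mu^i$ and Lipschitz $\varphi'$. They are admissible with $\mu=\sum_i\mu^i$. We also allow functionals such as $\int_0^T\|x(t)\|^2\dl t$, which are not of that form.
\end{example}

\begin{example}\label{ex:heat}
For \eqref{eq:heat} let $H=L^2(0,1)$, $Z=(0,1)$ with Lebesgue measure, $F(x)=b\circ x$, and $G(x)(\xi)=g(x(\xi))\delta_\xi$. Assume that $b'$ and $g'$ are bounded and Lipschitz, and that $g$ is bounded or affine. The heat kernel bound $\|S(t)\delta_\xi\|^2\le(8\pi t)^{-1/2}$ gives $\sup_\xi\|\delta_\xi\|_U<\infty$ for $\beta=\frac12$. Taylor's formula and the embedding $L^1(0,1)\subset\dot H^{-3/4}$ then give the conditions on $F$ and $G$, with $\delta=\vartheta=\frac34$. Thus (D) applies to all Lipschitz $f$ with Lipschitz gradient. With $\dot H^{\beta-1}$ in place of $U$, only $\beta<\frac12$ would be available.
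\end{example}

\subsection{A reference chain and its value functions}\label{subsec:chain}
We work on the grid of Subsection~\ref{subsec:noise}, with constants independent of $\eta$. A vector $x=(x_0,\dots,x_N)\in H^{N+1}$ is identified with the step function equal to $x_i$ on $I_i=[s_i,s_{i+1})\cap[0,T]$, and $\mu_i:=\mu(I_i)$. For $v\in\dot H^{-2}$ define $\sigma_jv\in H^{N+1}$ by $(\sigma_jv)_i=S(s_{i-j})v$ if $i>j$, and $(\sigma_jv)_i=0$ otherwise.

Let $\alpha:=\max(\vartheta,\delta)$ if $\delta<1$ and $\alpha:=\max(\vartheta,\delta/2)$ otherwise, so that $\alpha<1$. For $\Gamma\ge1$ define weights by the backward recursion
\[
w_j:=1+\sum_{i=j+1}^Nm_is_{i-j}^{-\alpha},\qquad m_j:=\mu_j+\Gamma\eta w_j,\qquad j=N,\dots,0.
\]
In this subsection, constants written $c$ do not depend on $\Gamma$. We fix $\Gamma$ at least twice as large as each of the finitely many that occur. For $\theta>0$,
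\[
\sum_je^{\theta s_j}m_j\le e^{\theta T}\big(K+\Gamma(T+1)\big)+\Gamma\int_0^\infty s^{-\alpha}e^{-\theta s}\dl s\;\sum_ie^{\theta s_i}m_i.
\]
Choosing $\theta$ large, we obtain
\begin{equation}\label{eq:mass}
\textstyle\sum_jm_j\le C.
\end{equation}

Let $\zeta'$ be a copy of $\zeta_0$ independent of $M$, and define $M'(g)$ from $\zeta'$ in the same way as $M_0(g)$ from $\zeta_0$. Put $\cA_i:=\sigma(\zeta',\zeta_0,\dots,\zeta_{i-1})$. Let $\bH$ be the Hilbert space of $(\cA_i)$-adapted sequences $\rho=(\rho_i)_{i=0}^N$ in $L^2(\Omega;H)$, with
\[
\|\rho\|_\bH^2:=\sum_im_i\,\E\|\rho_i\|^2.
\]
With $\psi_i:=S(s_i)X_0$, define for $\rho\in\bH$
\begin{equation}\label{eq:chain}
\bar X_i^\rho=\psi_i+\rho_i+\sum_{j<i}S(s_{i-j})\big[\eta F(\bar X_j^\rho)+M_j(G(\bar X_j^\rho))\big],\qquad J(\rho):=\E f(\bar X^\rho).
\end{equation}
The reference chain $\bar X:=\bar X^0$ is the exponential Euler approximation of $X$.

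\begin{lemma}\label{lem:stab}
For $\rho,\tilde\rho\in\bH$ and $0\le l\le i\le N$,
\[
\|\bar X^\rho-\bar X^{\tilde\rho}\|_\bH\le2\|\rho-\tilde\rho\|_\bH,\qquad\E\|\bar X_i\|^2\le C,\qquad\E\|\bar X_i-\bar X_{i-l}\|^2\le Cs_l^\beta.
\]
\end{lemma}

\begin{proof}
For $e=\bar X^\rho-\bar X^{\tilde\rho}$, the isometry and the Cauchy--Schwarz inequality give
\[
\E\|e_i\|^2\le2\E\|\rho_i-\tilde\rho_i\|^2+c\eta\sum_{j<i}s_{i-j}^{-\alpha}\E\|e_j\|^2.
\]
Multiply by $m_i$ and sum. Since $\eta w_j\le m_j/\Gamma$, the last term contributes at most $\frac12\|e\|_\bH^2$, which proves the first bound. The second follows from linear growth and Lemma~\ref{lem:gronwall}. By \eqref{eq:S1}, the third quantity is at most $Cs_l^{2\beta}+C\int_0^\infty s^{-r}\min(1,s_l/s)^2\dl s\le Cs_l^\beta$.
\end{proof}

We now introduce random maps $\Psi_j$ and value functions $u_j$ on $H^{N+1}$:
\[
\Psi_j(x):=x+\sigma_j\big[\eta F(x_j)+M_j(G(x_j))\big],\qquad u_N:=f,\qquad u_j(x):=\E u_{j+1}(\Psi_j(x)).
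\]
For $q\in\{1,2\}$ consider the seminorms given by
\[
|y|_{j,q}^q:=\sum_{i<j}\mu_i\|y_i\|^q+\sum_{i\ge j}m_i\|y_i\|^q,\qquad|y|_j:=|y|_{j,2}.
\]
The definition of the weights and the smoothing property imply
\begin{gather}
|y|_{j,q}^q=|y|_{j+1,q}^q+\Gamma\eta w_j\|y_j\|^q,\label{eq:norms}\\
|\sigma_jv|_{j+1}^2\le cw_j\|v\|_{\dot H^{-\alpha}}^2,\qquad|\sigma_jv|_{j+1,1}\le cw_j\|v\|_{\dot H^{-2\alpha}}.\label{eq:sigma}
\end{gather}

\begin{prop}[Regularity of the value functions]\label{prop:value}
In the cases (B), (C) and (D), each $u_j$ has a Lipschitz continuous Fr\'echet derivative. For $j<N$ and $x,y\in H^{N+1}$,
\begin{equation}\label{eq:onestep}
\big|\E\,u_{j+1}'(\Psi_j(x))\big(\Psi_j(x+y)-\Psi_j(x)\big)-u_j'(x)y\big|\le Cm_j\|y_j\|^2.
\end{equation}
\end{prop}

\begin{proof}
Let $L_j:=K(1+\eta)^{N-j}\le Ke^T$. We show by backward induction that
\begin{equation}\label{eq:taylor}
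|u_j(x+y)-u_j(x)-u_j'(x)y|\le L_j|y|_j^2,
\end{equation}
and that $u_j$ is $L_j$-Lipschitz for $|\cdot|_{j,1}$ in case (C) and for $|\cdot|_j$ in case (D). For $j=N$ this follows from Assumption~\ref{as:f}. Note that \eqref{eq:taylor} and Lemma~\ref{lem:three} imply
\begin{equation}\label{eq:lipu}
|(u_j'(x+d)-u_j'(x))y|\le6L_j|d|_j|y|_j.
\end{equation}

Assume the claims for $j+1$, fix $x,y$, and write $P:=u_{j+1}'(\Psi_j(x))$. On the space of vectors whose components $0,\dots,j$ vanish, $|\cdot|_{j+1}$ is a Hilbert norm. Lemma~\ref{lem:cov} in this space, \eqref{eq:lipu} for $j+1$, and \eqref{eq:sigma} give
\begin{equation}\label{eq:covu}
|\E\,P\sigma_jM_j(\tilde g)|\le cL_{j+1}\eta w_j\int_Z\|G(x_j)\|_{\dot H^{-\vartheta}}\|\tilde g\|_{\dot H^{-\vartheta}}\,\dl\nu,\qquad\tilde g\in\cG.
\end{equation}
Let $d:=\Psi_j(x+y)-\Psi_j(x)$. Its noise part is centered, so Young's inequality and \eqref{eq:sigma} yield
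\begin{equation}\label{eq:d}
\E|d|_{j+1}^2\le(1+\eta)|y|_{j+1}^2+c\eta w_j\|y_j\|^2.
\end{equation}
Our candidate for the derivative is the bounded linear functional
\begin{equation}\label{eq:uprime}
u_j'(x)y:=\E\,P\big(y+\eta\sigma_jF'(x_j)y_j+\sigma_jM_j(G'(x_j)y_j)\big).
\end{equation}
Let $R_F$ and $R_G$ be the first order Taylor remainders of $F$ and $G$ at $x_j$ with increment $y_j$. Then
\[
\E Pd-u_j'(x)y=\eta\,\E P\sigma_jR_F+\E P\sigma_jM_j(R_G).
\]
The last term is bounded by $cL_{j+1}\eta w_j\|y_j\|^2$, by \eqref{eq:covu} and Assumption~\ref{as:spde}(ii). The drift term vanishes in case (B). In the cases (C) and (D) it obeys the same bound. Indeed, $\|R_F\|_{\dot H^{-\delta}}\le K\|y_j\|^2$, and we combine the Lipschitz property of $u_{j+1}$ with \eqref{eq:sigma}, using $\delta\le2\alpha$ in case (C), and $\delta\le\alpha$ and $w_j^{1/2}\le w_j$ in case (D). Thus
\begin{equation}\label{eq:onestep2}
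|\E Pd-u_j'(x)y|\le cL_{j+1}\eta w_j\|y_j\|^2,
\end{equation}
which gives \eqref{eq:onestep}. By the induction hypothesis, $|u_j(x+y)-u_j(x)-\E Pd|\le L_{j+1}\E|d|_{j+1}^2$. Hence \eqref{eq:d}, \eqref{eq:onestep2} and \eqref{eq:norms} give \eqref{eq:taylor}.

It remains to propagate the Lipschitz bounds. In case (D), \eqref{eq:d} and \eqref{eq:norms} give $|u_j(x+y)-u_j(x)|\le L_{j+1}\E|d|_{j+1}\le L_j|y|_j$. In case (C), estimate the first two terms of \eqref{eq:uprime} by the Lipschitz property of $u_{j+1}$, and the third by \eqref{eq:covu} and the boundedness of $G$. This gives $|u_j'(x)y|\le L_{j+1}(|y|_{j+1,1}+c\eta w_j\|y_j\|)\le L_j|y|_{j,1}$.
\end{proof}

\subsection{Regularity results for the adjoint process}
We insert the extra increment $M'$ at time $s_p$ by means of the perturbations
\[
v^p:=\sigma_pM'(G(\bar X_p))\in\bH\quad(0\le p<N),\qquad v^p:=0\quad(p<0).
\]
It is essential that the same $M'$ is used for every $p$. For $\max(p+1,0)\le j\le N$ put
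\[
\bX_j^p:=\psi+v^p+\sum_{l<j}\sigma_l\big[\eta F(\bar X_l^{v^p})+M_l(G(\bar X_l^{v^p}))\big]\in H^{N+1},\qquad\bX_j:=\bX_j^{-1}.
\]
Then $\bX_j^p$ is $\cA_j$-measurable, its $j$-th component is $\bar X_j^{v^p}$, and
\begin{equation}\label{eq:lift}
\bX_{j+1}^p=\Psi_j(\bX_j^p),\qquad\bX_N^p=\bar X^{v^p},\qquad\bX_{p+1}^p=\bX_{p+1}+v^p\quad(p\ge0).
\end{equation}
Let $\partial_i$ denote the gradient in $H$ with respect to the $i$-th component. We have $\partial_if=\mu_i\nabla_if$, where $\nabla_if$ is the $\mu$-average of $\nabla f$ over $I_i$ (zero if $\mu_i=0$). Fix one of the cases (A)--(D) that holds, and set
\[
\Theta_i(x):=\frac1{m_i}
\begin{cases}
\E\big[(\partial_if)(\Psi_{N-1}\circ\dots\circ\Psi_i(x))\big]&\text{in case (A)},\\
\partial_iu_i(x)&\text{in the cases (B), (C), (D)}.
\end{cases}
\]
Define $\Lambda_i^p:=\Theta_i(\bX_i^p)$ for $i>p$ and $\Lambda^p_i:=0$ for $i\le p$. We call $\Lambda:=\Lambda^{-1}\in\bH$ the \emph{adjoint process}.

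\begin{prop}[Regularity I]\label{prop:adjoint}
We have $\|\Lambda\|_\bH\le C$ and, for integers $q<p<N$,
\begin{equation}\label{eq:liplambda}
\sum_{i>p}m_i\,\E\|\Lambda_i^p-\Lambda_i^q\|^2\le C\|v^p-v^q\|_\bH^2.
\end{equation}
In case (A), $\langle\Lambda,\rho\rangle_\bH=\E f'(\bar X)\rho$ for all $\rho\in\bH$. In the other cases,
\begin{equation}\label{eq:expansion}
|J(v^p+\rho)-J(v^p)-\langle\Lambda^p,\rho\rangle_\bH|\le C\|\rho\|_\bH^2
\end{equation}
for all $p<N$ and all $\rho\in\bH$ with $\rho_i=0$ for $i\le p$.
\end{prop}

\begin{proof}
In case (A) we have $\Lambda_i^p=(\mu_i/m_i)\E[\nabla_if(\bar X^{v^p})\,|\,\cA_i]$ for $i>p$. All claims then follow from $\mu_i\le m_i$, Jensen's inequality, the Lipschitz continuity of $\nabla f$ and Lemma~\ref{lem:stab}.

In the other cases, let $j_0=\max(p+1,0)$ and let $\iota_j\colon H\to H^{N+1}$ be the embedding as $j$-th component. Define $\cA_j$-measurable vectors $y^j$ by
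\[
y^{j_0}=\iota_{j_0}\rho_{j_0},\qquad y^{j+1}=\Psi_j(\bX_j^p+y^j)-\Psi_j(\bX_j^p)+\iota_{j+1}\rho_{j+1}.
\]
With $e:=\bar X^{v^p+\rho}-\bar X^{v^p}$, we have $y_j^j=e_j$ and $y^N=e$ by \eqref{eq:chain}. Put $\ell_j:=\E\,u_j'(\bX_j^p)y^j$. Then $\ell_{j_0}=m_{j_0}\E\langle\Lambda_{j_0}^p,\rho_{j_0}\rangle$. Applying \eqref{eq:onestep} conditionally on $\cA_j$ gives
\[
\big|\ell_{j+1}-\ell_j-m_{j+1}\E\langle\Lambda_{j+1}^p,\rho_{j+1}\rangle\big|\le Cm_j\E\|e_j\|^2.
\]
Hence $|\ell_N-\langle\Lambda^p,\rho\rangle_\bH|\le C\|e\|_\bH^2$. Also $|J(v^p+\rho)-J(v^p)-\ell_N|\le K\|e\|_\bH^2$, and Lemma~\ref{lem:stab} yields \eqref{eq:expansion}.

Now apply Lemma~\ref{lem:three} with $x=v^q$ and $d=v^p-v^q$, where $V_0$ and $V_1$ consist of the elements of $\bH$ vanishing for $i\le q$ and $i\le p$, respectively. This proves \eqref{eq:liplambda}. Finally, $|J(\rho)-J(0)|\le C$ on the unit ball of $\bH$ by Lemma~\ref{lem:stab}, so \eqref{eq:expansion} with $p=-1$ bounds $\|\Lambda\|_\bH$.
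\end{proof}

The next result says that $\Lambda_i$ depends little on the noise just before time $s_i$. We write $\Delta_p:=\E[\,\cdot\,|\cA_{p+1}]-\E[\,\cdot\,|\cA_p]$.

\begin{prop}[Regularity II]\label{prop:decor}
For every integer $l\ge1$,
\[
\sum_im_i\sum_{p=\max(i-l,0)}^{i-1}\E\|\Delta_p\Lambda_i\|^2\le Cs_l^\beta\,\omega(s_l)^2.
\]
\end{prop}

\begin{proof}
\emph{Step 1: inserting an increment.} We claim that
\begin{equation}\label{eq:insert}
\E\|\Delta_p\Lambda_i\|^2\le2\,\E\|\Lambda_i^p-\Lambda_i\|^2,\qquad0\le p<i.
\end{equation}
Write $\bX_{p+1}=x+\xi$ with $x=\bX_p+\eta\sigma_pF(\bar X_p)$ and $\xi=\sigma_pM_p(G(\bar X_p))$, and let $\xi'=v^p$. Given $\zeta_0,\dots,\zeta_{p-1}$, the vector $x$ is fixed and $\xi,\xi'$ are independent with the same law. For $\Xi(y):=\E\,\Theta_i(\Psi_{i-1}\circ\dots\circ\Psi_{p+1}(y))$, \eqref{eq:lift} gives
\[
\E[\Lambda_i|\cA_{p+1}]=\Xi(x+\xi),\qquad\E[\Lambda_i^p|\cA_{p+1}]=\Xi(x+\xi+\xi').
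\]
Use the triangle inequality with the intermediate point $\Xi(x+\xi+\xi')$, the symmetry in $\xi,\xi'$, and Jensen's inequality. This yields
\begin{align*}
2\,\E\|\Delta_p\Lambda_i\|^2&=\E\|\Xi(x+\xi)-\Xi(x+\xi')\|^2\\
&\le4\,\E\|\Xi(x+\xi+\xi')-\Xi(x+\xi)\|^2\le4\,\E\|\Lambda_i^p-\Lambda_i\|^2.
\end{align*}

\emph{Step 2: moving the increment.} We claim that
\begin{equation}\label{eq:move}
\sum_{p<N}\|v^p-v^{p-l}\|_\bH^2\le C\min(s_l,T)^\beta.
\end{equation}
By \eqref{eq:mass} it suffices to bound $\sum_p\E\|v_i^p-v_i^{p-l}\|^2$ uniformly in $i$. For $l\le p<i$,
\begin{align*}
v_i^p-v_i^{p-l}={}&\big(S(s_{i-p})-S(s_{i-p+l})\big)M'(G(\bar X_p))\\
&+S(s_{i-p+l})M'\big(G(\bar X_p)-G(\bar X_{p-l})\big).
\end{align*}
Since $\bar X$ is independent of $\zeta'$, the isometry, \eqref{eq:S1} and Lemma~\ref{lem:stab} bound the second moment by $C\eta s_{i-p}^{-r}\big(\min(1,s_l/s_{i-p})^2+s_l^\beta\big)$. These terms occur only if $s_l\le T$, and they sum to at most $Cs_l^\beta$. The other nonzero terms have $0\le p<\min(l,i)$, where $v_i^{p-l}=0$, or $i\le p<i+l$, where $v_i^p=0$. Each of these two groups contributes at most $C\eta\sum_{n=1}^{\min(l,N)}s_n^{-r}\le C\min(s_l,T)^\beta$.

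\emph{Step 3: a Hardy-type inequality.} Put
\[
a(l)^2:=\sum_im_i\sum_{p=i-l}^{i-1}\E\|\Lambda_i^p-\Lambda_i\|^2,\qquad b(l)^2:=\sum_im_i\sum_{p=i-l}^{i-1}\E\|\Lambda_i^{p-l}-\Lambda_i\|^2.
\]
Recall that $\Lambda^p=\Lambda$ for $p<0$. Clearly $a(l)^2+b(l)^2=a(2l)^2$. The triangle inequality, \eqref{eq:liplambda} and \eqref{eq:move} give $|a(l)-b(l)|\le C\min(s_l,T)^{\beta/2}$. Comparing the vectors $(a(l),a(l))$ and $(a(l),b(l))$ in $\R^2$, we find
\[
\sqrt2\,a(l)\le a(2l)+C\min(s_l,T)^{\beta/2}.
\]
Since $a(l)$ is constant for $l\ge N$, iteration yields
\[
a(l)\le C\sum_{n\ge0}2^{-n/2}\min(2^ns_l,T)^{\beta/2}\le Cs_l^{\beta/2}\omega(s_l).
\]
Together with \eqref{eq:insert}, this proves the proposition.
\end{proof}

\section{Weak approximation for SPDE with multiplicative noise}\label{sec:weak}

\subsection{The scheme, the main result and a consequence}
Let $h\in[0,1)$ and $k\in(0,\min(1,T)]$, and put $t_n:=nk$ and $\eps:=h^2+k$.

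\begin{assumption}[Discretization]\label{as:disc}
The operators $P_h\in\cL(H)$ and $S_{h,k}\in\cL(\dot H^{-1},H)$ satisfy $S_{h,k}P_h=S_{h,k}$ on $H$. With $S_{h,k}^0:=P_h$ and $E^n:=S_{h,k}^n-S(t_n)$,
\begin{gather}
\|E^n\|_{\cL(H)}\le K\frac{\min(t_n,\eps)}{t_n},\quad\|E^n\|_{\cL(\dot H^{-1},H)}\le K\frac{\min(t_n,\eps)^{1/2}}{t_n},\quad0<t_n\le T,\label{eq:E1}\\
\|E^n\|_{\cL(\dot H^{2\beta},H)}\le K\eps^\beta,\quad0\le t_n\le T.\label{eq:E2}
\end{gather}
\end{assumption}

\begin{example}\label{ex:fem}
Let $P_h$ be the orthogonal projection onto a standard piecewise linear finite element space, or onto the eigenspaces of $A$ with eigenvalues at most $h^{-2}$. Let $S_{h,k}=(\mathrm{id}+kA_h)^{-1}P_h$, where $A_h$ is the Galerkin approximation of $A$. Then \eqref{eq:E1} and \eqref{eq:E2} are the classical deterministic error estimates; see \cite[Chapter~3]{Kru} and \cite[Section~5]{AKL}.

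More generally, every scheme admitted in \cite[Assumption~4.1]{AL} qualifies. It is assumed there that $\|E^nA^{\varrho/2}\|_{\cL(H)}\le Ct_n^{-(\varrho+\sigma)/2}(h^\sigma+k^{\sigma/2})$ for $n\ge1$, $\sigma\in[0,2]$ and $-\sigma\le\varrho\le\min(1,2-\sigma)$. Take $(\varrho,\sigma)=(0,0)$, $(0,2)$, $(1,0)$, $(1,1)$ and $(-2\beta,2\beta)$. The case $n=0$ of \eqref{eq:E2} follows from $\|v-P_hv\|\le\|v-S_{h,k}v\|\le\|v-S(k)v\|+\|E^1v\|$.
\end{example}

The scheme is given by $X_{h,k}^0=P_hX_0$ and
\[
X_{h,k}^{n+1}=S_{h,k}\Big(X_{h,k}^n+kF(X_{h,k}^n)+\int_{t_n}^{t_{n+1}}\!\!\int_ZG(X_{h,k}^n)(z)\,M(\dl s,\dl z)\Big).
\]
Its piecewise constant interpolation is $\tilde X_{h,k}(t):=X_{h,k}^{\lfloor t/k\rfloor}$.

\begin{theorem}[Weak convergence]\label{thm:main}
Let Assumptions~\ref{as:noise}, \ref{as:spde}, \ref{as:f} and \ref{as:disc} hold. There is a constant $C$, depending only on $K,T,\beta,\delta,\vartheta$ and the smallest eigenvalue of $A$, such that
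\[
\big|\E[f(\tilde X_{h,k})-f(X)]\big|\le C\eps^\beta\omega(\eps)^2.
\]
In other words, \eqref{eq:main} holds.
\end{theorem}

By Examples~\ref{ex:AL} and \ref{ex:fem}, case (A) contains \cite[Theorem~4.5]{AL} with no additional hypothesis. In Example~\ref{ex:heat} with $X_0\in H_0^1(0,1)$, the rate is $h+k^{1/2}$. When higher moments are available, polynomially growing test functions can be admitted at an arbitrarily small cost.

\begin{corollary}[Polynomial growth]
Let Assumptions~\ref{as:noise}, \ref{as:spde} and \ref{as:disc} hold, with $G$ bounded or $\delta<1$. Suppose that each moment of $\|X(T)\|$ and $\|\tilde X_{h,k}(T)\|$ is bounded uniformly in $h,k$. If $\varphi\in C^2(H;\R)$ has a polynomially growing second derivative and $\gamma<\beta$, then $|\E[\varphi(\tilde X_{h,k}(T))-\varphi(X(T))]|=O(h^{2\gamma}+k^\gamma)$.
\end{corollary}

\begin{proof}
Let $\varphi_R=\varphi\,\chi(\|\cdot\|^2/R^2)$ for $R\ge1$, where $\chi\in C_c^\infty(\R)$ equals one on $[0,1]$. For some $p$, the functions $x\mapsto R^{-p}\varphi_R(x(T))$ satisfy Assumption~\ref{as:f} uniformly in $R$, with $\mu$ the Dirac measure at $T$. By Theorem~\ref{thm:main} and the moment bounds, the error is $O(R^p\eps^\beta\omega(\eps)^2+R^{-q})$ for every $q$. Take $R=(2/\eps)^\theta$ with $0<p\theta<\beta-\gamma$, and $q$ large.
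\end{proof}

\subsection{The defect of the discrete solution}\label{subsec:defect}
For $0\le s<t\le T$ let $n=\lfloor t/k\rfloor-\lfloor s/k\rfloor$. Put $\tilde S(t,s):=S_{h,k}^n$ if $n\ge1$, and $\tilde S(t,s):=0$ if $n=0$. Then
\begin{equation}\label{eq:volterra}
\begin{aligned}
\tilde X_{h,k}(t)={}&S_{h,k}^{\lfloor t/k\rfloor}X_0+\int_0^t\tilde S(t,s)F(\tilde X_{h,k}(s))\,\dl s\\
&+\int_0^t\!\!\int_Z\tilde S(t,s)G(\tilde X_{h,k}(s-))(z)\,M(\dl s,\dl z).
\end{aligned}
\end{equation}
The error in the kernel is measured by the decreasing function
\[
\kappa(s):=s^{-1}\min(s,\eps)^{1-r/2}\le s^{-r/2}.
\]
Splitting the integrals at $\eps$ shows that
\begin{equation}\label{eq:kappa}
\int_0^T\kappa(s)^2\,\dl s\le C\eps^\beta,\qquad\int_0^T(1+s^{-r/2})\kappa(s)\,\dl s\le C\eps^\beta\omega(\eps).
\end{equation}

\begin{lemma}[Kernel error and strong convergence]\label{lem:kernel}
We have
\begin{gather}
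\|(\tilde S(t,s)-S(t-s))v\|\le C\kappa(t-s)\|v\|_U,\qquad\|S_{h,k}^{\lfloor t/k\rfloor}X_0-S(t)X_0\|\le C\eps^\beta,\label{eq:kernel}\\
\sup_{t\le T}\E\|\tilde X_{h,k}(t)\|^2\le C,\qquad\sup_{t\le T}\E\|\tilde X_{h,k}(t)-X(t)\|^2\le C\eps^\beta.\label{eq:strong}
\end{gather}
\end{lemma}

\begin{proof}
For $n\ge1$, split $v=S(\tau)v+(v-S(\tau)v)$ with $\tau=\min(t_n,\eps)$. Then \eqref{eq:E1} and \eqref{eq:S2} give $\|E^nv\|\le C\kappa(t_n)\|v\|_U$.

Now let $n$ be as in the definition of $\tilde S(t,s)$ and let $u=t-s$, so that $|t_n-u|<k\le\eps$. If $u\le2\eps$, then $u^{-r/2}\le2\kappa(u)$, and it suffices to bound $\|\tilde S(t,s)v\|$ by $Cu^{-r/2}\|v\|_U$. This is trivial for $n=0$ and follows from $u<2t_n$ for $n\ge1$. If $u>2\eps$, then $t_n\ge u/2$ and $\kappa(t_n)\le2\kappa(u)$. In addition, \eqref{eq:S1} gives $\|(S(t_n)-S(u))v\|\le Cku^{-1-r/2}\|v\|_U\le C\kappa(u)\|v\|_U$. This proves the first bound in \eqref{eq:kernel}. The second follows from \eqref{eq:E2} and $X_0\in\dot H^{2\beta}$.

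In particular, $\|\tilde S(t,s)v\|\le C(t-s)^{-r/2}\|v\|_U$, so \eqref{eq:volterra} and Lemma~\ref{lem:gronwall} give the moment bound. By \eqref{eq:kernel} and \eqref{eq:kappa}, the mean-square error $\phi(t)$ satisfies $\phi(t)\le C\eps^\beta+C\int_0^t(t-s)^{-r}\phi(s)\,\dl s$. Lemma~\ref{lem:gronwall} completes the proof.
\end{proof}

From now on choose $\eta$ such that $k/\eta$ is an integer. Then $\tilde X_{h,k}$ is the step function associated with $Y_i:=\tilde X_{h,k}(s_i)$. Set $\cE_{ij}:=\tilde S(s_i,s_j)-S(s_{i-j})$. Comparing \eqref{eq:volterra} with \eqref{eq:chain}, we see that
\[
Y=\bar X^\rho,\qquad\rho=\rho^0+\rho^1,
\]
where
\[
\rho_i^0=S_{h,k}^{\lfloor s_i/k\rfloor}X_0-\psi_i+\eta\sum_{j<i}\cE_{ij}F(Y_j),\qquad\rho_i^1=\sum_{j<i}\cE_{ij}M_j(G(Y_j)).
\]
Lemma~\ref{lem:kernel}, \eqref{eq:kappa} and \eqref{eq:mass} imply
\begin{equation}\label{eq:rho}
\max_i\|\rho_i^0\|_{L^2(\Omega;H)}\le C\eps^\beta\omega(\eps),\qquad\|\rho\|_\bH^2\le C\eps^\beta.
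\end{equation}
When paired with the adjoint process, the defect is essentially as small as its squared norm.

\begin{lemma}\label{lem:pair}
We have $|\langle\Lambda,\rho\rangle_\bH|\le C\eps^\beta\omega(\eps)^2$.
\end{lemma}

\begin{proof}
For $\rho^0$ use $\|\Lambda\|_\bH\le C$, \eqref{eq:mass} and \eqref{eq:rho}. The summands of $\rho_i^1$ are martingale differences, so
\[
\langle\Lambda,\rho^1\rangle_\bH=\sum_im_i\sum_{j<i}\E\big\langle\Delta_j\Lambda_i,\cE_{ij}M_j(G(Y_j))\big\rangle.
\]
Here $\E\|\cE_{ij}M_j(G(Y_j))\|^2\le C\eta\kappa(s_{i-j})^2$. Group the pairs $(i,j)$ according to $l\le i-j<2l$, where $l\le N$ runs through the powers of two. By the Cauchy--Schwarz inequality, Proposition~\ref{prop:decor} and \eqref{eq:mass}, the group with index $l$ contributes at most
\[
Cs_l^{\beta/2}\omega(s_l)\cdot s_l^{1/2}\kappa(s_l)=C\omega(s_l)\min\big(s_l^\beta,\eps^{1-r/2}s_l^{-r/2}\big).
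\]
The terms with $s_l\le\eps$ sum to at most $C\eps^\beta\omega(\eps)$. If $\beta<1$, the remaining terms form a geometric series with sum at most $C\eps^\beta$. If $\beta=1$, there are at most $C\omega(\eps)$ of them, each bounded by $C\eps\omega(\eps)$.
\end{proof}

\subsection{An additional estimate for additive noise}
In case (A) the gradient of $f$ may be unbounded while $F$ is nonlinear, and \eqref{eq:expansion} is not available. The following lemma replaces it. As in \cite{AL}, we use that for additive noise the effect of a single increment can be bounded pathwise.

\begin{lemma}\label{lem:additive}
If $G$ is constant, then $|\E f'(\bar X)(Y-\bar X-\rho)|\le C\eps^\beta\omega(\eps)$.
\end{lemma}

\begin{proof}
For fixed $h,k,\eta$, the left-hand side is continuous in $G\in L^2(\nu;\dot H^{-1})$. In this space $G$ is a limit of simple functions obtained by averaging over finitely many disjoint sets, and averaging does not increase $\|G\|_\cG$. We may therefore assume that $G=\sum_ag_a1_{Z_a}$ is simple, with $\sum_a\|g_a\|_U^2\nu(Z_a)\le K^2$. Then $\bar X$ and $Y$ are functions of the independent centered variables $\xi_{ja}:=M_j(1_{Z_a})$.

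Let $e=Y-\bar X$ and $B_{il}:=S(s_{i-l})\int_0^1F'(\bar X_l+\theta e_l)\,\dl\theta\in\cL(H)$. Then $e_i-\rho_i=\eta\sum_{l<i}B_{il}e_l$, and hence
\[
e_i-\rho_i=\eta\sum_{l<i}\Pi_{il}\rho_l,\qquad\Pi_{il}:=B_{il}+\eta\sum_{l<n<i}B_{in}\Pi_{nl}.
\]
We have $\|B_{il}\|\le Ks_{i-l}^{-r/2}$, so $\|\Pi_{il}\|\le Cs_{i-l}^{-r/2}$ by Lemma~\ref{lem:gronwall}. Put $Q_i:=\nabla_if(\bar X)$, so that $\sum_i\mu_i\E\|Q_i\|^2\le C$. By \eqref{eq:rho}, the contribution of $\rho^0$ obeys the asserted bound. It remains to estimate
\begin{equation}\label{eq:addsum}
\sum_i\mu_i\,\eta\sum_{j<l<i}\sum_a\E\big[\langle Q_i,\Pi_{il}\cE_{lj}g_a\rangle\,\xi_{ja}\big].
\end{equation}

Fix $(j,a)$. A superscript $\circ$ indicates that $\xi_{ja}$ has been replaced by an independent copy $\xi^\circ$, and we write $DW:=W-W^\circ$. Let $\chi:=|\xi_{ja}-\xi^\circ|\,\|g_a\|_U$. Lemma~\ref{lem:gronwall} gives the pathwise bound $\|D\bar X_n\|+\|DY_n\|\le Cs_{n-j}^{-r/2}\chi$ for $n>j$. By Assumption~\ref{as:spde}(i), it follows that $\|DB_{in}\|\le Cs_{i-n}^{-\delta/2}s_{l-j}^{-r/2}\chi$ for $j<l\le n<i$. Since
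\[
D\Pi_{il}=DB_{il}+\eta\sum_{l<n<i}\big((DB_{in})\Pi_{nl}+B_{in}^\circ D\Pi_{nl}\big),
\]
\eqref{eq:conv} and Lemma~\ref{lem:gronwall} yield $\|D\Pi_{il}\|\le Cs_{i-l}^{-\delta/2}s_{l-j}^{-r/2}\chi$. The variable $\xi_{ja}$ is centered and independent of $(Q^\circ,\Pi^\circ)$. Thus the expectation in \eqref{eq:addsum} equals
\begin{equation}\label{eq:twoterms}
\E\big[\langle DQ_i,\Pi_{il}\cE_{lj}g_a\rangle\xi_{ja}\big]+\E\big[\langle Q_i^\circ,(D\Pi_{il})\cE_{lj}g_a\rangle\xi_{ja}\big].
\end{equation}

Since $\xi_{ja}$ is independent of $(Q^\circ,\xi^\circ)$, and $Q^\circ$ has the law of $Q$,
\[
\E\big[\|Q_i^\circ\|\,\chi\,|\xi_{ja}|\big]\le2\eta\nu(Z_a)\|g_a\|_U\|Q_i\|_{L^2(\Omega;H)}.
\]
By \eqref{eq:kappa}, the second terms in \eqref{eq:twoterms} therefore contribute at most
\[
C\sum_i\mu_i\|Q_i\|_{L^2(\Omega;H)}\;\eta\sum_{l<i}s_{i-l}^{-\delta/2}\;\eta\sum_{j<l}s_{l-j}^{-r/2}\kappa(s_{l-j})\le C\eps^\beta\omega(\eps).
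\]

For the first terms, put $b_n:=\eta\sum_{0<l<n}s_{n-l}^{-r/2}\kappa(s_l)$. The Lipschitz continuity of $\nabla f$ gives $\sum_i\mu_i\|DQ_i\|^2\le C\chi^2\sum_{i>j}\mu_is_{i-j}^{-r}$. Also $\sum_a\|g_a\|_U\E[\chi|\xi_{ja}|]\le2K^2\eta$. Apply the Cauchy--Schwarz inequality first in $i$ and then in $j$. The contribution of the first terms is then at most
\[
C\eta\sum_j\Big(\sum_{i>j}\mu_is_{i-j}^{-r}\Big)^{1/2}\Big(\sum_{i>j}\mu_ib_{i-j}^2\Big)^{1/2}\le C\Big(\eta\sum_{n=1}^Nb_n^2\Big)^{1/2}\le C\int_0^T\kappa(s)\,\dl s.
\]
The last step is Young's convolution inequality. Now use \eqref{eq:kappa}.
\end{proof}

\subsection{Proof of the main result}
Recall that $f(\tilde X_{h,k})=f(Y)$ and $Y=\bar X^\rho$. In the cases (B), (C) and (D), \eqref{eq:expansion} with $p=-1$ gives
\[
|\E f(Y)-\E f(\bar X)|\le|\langle\Lambda,\rho\rangle_\bH|+C\|\rho\|_\bH^2.
\]
In case (A), Taylor's formula, Lemma~\ref{lem:stab} and Proposition~\ref{prop:adjoint} give the same inequality with the additional term $|\E f'(\bar X)(Y-\bar X-\rho)|$ on the right. By \eqref{eq:rho} and Lemmata~\ref{lem:pair} and \ref{lem:additive}, we obtain in all cases
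\[
|\E f(\tilde X_{h,k})-\E f(\bar X)|\le C\eps^\beta\omega(\eps)^2,
\]
with $C$ independent of $\eta$. The chain $\bar X$ is itself a scheme satisfying Assumption~\ref{as:disc}, with $h=0$, step $\eta$, $P_0=\mathrm{id}$ and $S_{0,\eta}=S(\eta)$. By \eqref{eq:strong}, it converges to $X$ in $L^2(\Omega;L^2(\mu;H))$ as $\eta\to0$. Since $\nabla f$ grows at most linearly, $\E f(\bar X)\to\E f(X)$. This proves Theorem~\ref{thm:main}.\qed

\subsection{Lower bounds}
In this subsection we use the spectral scheme of Example~\ref{ex:fem}, and $c>0$ does not depend on $h,k$. The first result rests on a variance computation that is standard for linear equations, cf.~\cite{CJK}.

\begin{prop}[Optimality of the rate]\label{prop:sharp}
For each $\beta\in(0,1)$ there are an equation and a test function satisfying the assumptions of Theorem~\ref{thm:main} such that $\E[f(X)-f(\tilde X_{h,k})]\ge c(h^{2\beta}+k^\beta)$ whenever $T/k\in\N$.
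\end{prop}

\begin{proof}
Let $(e_n)_{n\ge1}$ be an orthonormal basis with $Ae_n=n^2e_n$. Let $Z$ be a single point of mass one, $X_0=0$, $F=0$, $G=\sum_nn^{r-1/2}e_n$ and $f(x)=\|x(T)\|^2$. Since $\sum_nn^{2r-1}e^{-2n^2t}\le Ct^{-r}$, we have $G\in U$. With $\lambda=n^2$, the $n$-th mode contributes $n^{2r-1}(1-e^{-2\lambda T})/(2\lambda)$ to $\E f(X)$. Its contribution to $\E f(\tilde X_{h,k})$ is zero if $h^2\lambda>1$, and otherwise equals
\[
n^{2r-1}\frac{1-(1+k\lambda)^{-2T/k}}{\lambda(2+k\lambda)}\le n^{2r-1}\frac{1-e^{-2\lambda T}}{\lambda(2+k\lambda)}.
\]
Thus no contribution increases, and each one with $\lambda>2/\eps$ decreases by at least a third. The error is therefore at least $c\sum_{n^2>2/\eps}n^{2r-3}\ge c\eps^\beta$.
\end{proof}

The second result shows that the theorem of \cite{AL} does not extend verbatim to multiplicative noise. Rare large jumps can amplify the discretization error to order one, and a quadratic test function gives these events a large weight.

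\begin{prop}[Failure of order doubling]\label{prop:counter}
For each $\beta\in(0,1]$ there are an equation satisfying Assumptions~\ref{as:noise} and \ref{as:spde}, with $G$ bounded and $\delta=0$, a test function $f(x)=\langle x(T),\phi_1\rangle\langle x(T),\phi_2\rangle$, and parameters $k_n\le h_n^2\to0$ such that
\[
\E[f(X)-f(\tilde X_{h_n,k_n})]\ge c\,h_n^\beta\,|\log h_n|^{-3}.
\]
In particular, the Lipschitz condition on $f$ cannot be removed from (C) or (D).
\end{prop}

\begin{proof}
Let $H=\R^3\oplus\ell^2$ with coordinates $(a,b,y,z_1,z_2,\dots)$. Let $A$ be the identity on $\R^3$ and multiply $z_j$ by $4^j$. Put $R_j=j2^{j\beta}$, $\pi_j=j^{-2}R_j^{-2}$ and $\Phi(a)=\sqrt{1+a^2}-1$. Take independent Brownian motions $W_j$ and Poisson processes $N_j^\pm$ of rate $\pi_j$. With zero initial values, consider
\begin{align*}
\dl z_j&=-4^jz_j\,\dl t+j^{-1}2^{jr}\dl W_j,&\dl a&=-a\,\dl t+\sum_jR_j\sin(z_j)\,\dl(N_j^+-N_j^-),\\
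\dl b&=-b\,\dl t+\Phi(a)\,\dl t,&\dl y&=-y\,\dl t+\sum_jR_j\,\dl(N_j^++N_j^-).
\end{align*}
Compensating the jumps of $y$ adds the finite constant drift $2\sum_j\pi_jR_j$. The $j$-th unit vector of $\ell^2$ has $U$-norm at most $2^{-jr}$, and $\sum_j\pi_jR_j^2<\infty$. Hence the assumptions hold as claimed. Let $f(X)=b(T)y(T)$.

For $n\ge2$ and $h_n=2^{1-n}$, the Galerkin solution $X^{(n)}$ solves the same system with $z_j=0$ for $j\ge n$. Its $y$-component is unchanged. As $k\to0$, we have $\tilde X_{h_n,k}(T)\to X^{(n)}(T)$ in mean square, by \eqref{eq:strong} applied in the Galerkin space. It therefore suffices to show that
\begin{equation}\label{eq:counter}
\E[f(X)-f(X^{(n)})]\ge c\,\pi_nR_n=c\,n^{-3}2^{-n\beta}.
\end{equation}

Since $\sum_j\pi_j<\infty$, there are almost surely finitely many jumps. Condition on all $W_j$ and all $N_j^++N_j^-$. This fixes $y(T)\ge0$, and the signs of the jumps remain independent and symmetric. Conditionally, $a(t)-a^{(n)}(t)$ is thus centered and independent of $a^{(n)}(t)$. As $\Phi$ is convex, the conditional mean of $b(T)-b^{(n)}(T)$ is nonnegative.

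Consequently, we may bound the expectation in \eqref{eq:counter} from below by restricting it to the following event: there is exactly one jump in $[0,T]$, it has index $n$, and its time $\tau$ lies in $[T/3,2T/3]$. This event has probability at least $c\pi_n$. On it,
\[
b^{(n)}(T)=0,\qquad y(T)\ge e^{-T}R_n,\qquad b(T)\ge\tfrac T3e^{-T}\,\Phi\big(e^{-T}R_n\sin z_n(\tau)\big).
\]
Given the Poisson processes, $R_nz_n(\tau)$ is centered Gaussian with variance $\frac12(1-e^{-2\cdot4^n\tau})$. Hence $\frac12\le|R_nz_n(\tau)|\le1$ with conditional probability at least $c$. In that case $|R_n\sin z_n(\tau)|\ge\frac14$, and so $b(T)\ge c$. This proves \eqref{eq:counter}.
\end{proof}

\appendix
\section{A Gronwall lemma}

The following is well known, cf.~\cite{EL}. We include the short proof.

\begin{lemma}\label{lem:gronwall}
Let $a,b\in[0,1)$ and $C_1,C_2\ge0$. There is $C=C(a,b,C_2,T)$ such that:
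\begin{itemize}
\item[(i)] If $0\le\phi_i\le C_1s_i^{-a}+C_2\eta\sum_{0<l<i}s_{i-l}^{-b}\phi_l$ for $1\le i\le n$, where $n\le N$, then $\phi_i\le CC_1s_i^{-a}$ for these $i$.
\item[(ii)] If $\phi\ge0$ is bounded and measurable, and $\phi(t)\le C_1+C_2\int_0^t(t-s)^{-b}\phi(s)\,\dl s$ on $[0,T]$, then $\phi\le CC_1$.
\end{itemize}
\end{lemma}

\begin{proof}
Splitting the sum at $i/2$ shows that, for $b'\in[0,1)$,
\begin{equation}\label{eq:conv}
\eta\sum_{0<l<i}s_{i-l}^{-b'}s_l^{-a}\le C_{a,b'}\,s_i^{1-a-b'}.
\end{equation}
For $\theta>0$ let $\phi^*=\max_ie^{-\theta s_i}s_i^a\phi_i$. Using $e^{-\theta s}\le(\theta s)^{-(1-b)/2}$ and \eqref{eq:conv} with $b'=(1+b)/2$, we get $\phi^*\le C_1+C\theta^{-(1-b)/2}\phi^*$. Choosing $\theta$ large proves (i). For (ii), argue in the same way with $\sup_te^{-\theta t}\phi(t)$.
\end{proof}

\end{document}
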